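\documentclass[12pt,centertags,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cali}[1]{\mathscr{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}^k}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\title[The sharp threshold for stability]{The sharp threshold for the stability of holomorphic families of endomorphisms of $\P$}
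\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a holomorphic family of degree $d$ endomorphisms of $\P$, with simply connected parameter space, is stable as soon as its set of $n$-periodic points has $d^{kn}e^{-o(n)}$ irreducible components for infinitely many $n$. The rate $d^k$ cannot be lowered. This strengthens a theorem of Berteloot and Buff, which requires a positive proportion of the cycles to move holomorphically and to remain repelling.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $M$ be a connected complex manifold and let $f(\lambda,z)=(\lambda,f_\lambda(z))$ be a \emph{holomorphic family of endomorphisms of $\P$} over $M$, of algebraic degree $d\ge2$. We write $C_f$ for its critical set, $\mu_\lambda$ for the equilibrium measure of $f_\lambda$ and $J_\lambda$ for the support of $\mu_\lambda$. The Lyapunov function $L(\lambda):=\int\log|\Jac f_\lambda|\,d\mu_\lambda$ is positive, continuous and plurisubharmonic (see \cite{BaBe,DS}). A point is called $n$-periodic if it is fixed by $f_\lambda^n$.

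The set $\cali R_n(\lambda)$ of repelling $n$-periodic points in $J_\lambda$ has $(1+o(1))d^{kn}$ elements \cite{BD1}. Consider $f$-invariant collections $\cali L_n^r$ of disjoint holomorphic graphs over $M$ whose values at each $\lambda$ lie in $\cali R_n(\lambda)$. In the terminology of \cite{BeBu}, the family is \emph{weakly stable} if these can be chosen to exhaust all the sets $\cali R_n(\lambda)$, and \emph{partially weakly stable} if they can be chosen with $\limsup_n d^{-kn}|\cali L^r_n|>0$.

We shall relax the last condition in three ways: the proportion of cycles may tend to zero, the cycles need not be repelling, and their motion may be multivalued. The analytic set
$$\Per_n:=\{(\lambda,z)\in M\times\P\;\colon\;f_\lambda^n(z)=z\}$$
is locally defined by $k$ equations and has finite fibers over $M$. Its irreducible components, called simply \emph{components} below, are therefore branched coverings of $M$. Their degrees add up to at most $1+d^n+\dots+d^{kn}$. Let $N_n$ be the number of components, and let $S_n$ be the number of those which are graphs over $M$.

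\begin{definition}
The family $f$ is \emph{very weakly stable} if $\limsup_n S_n^{1/n}=d^k$, and \emph{virtually stable} if $\limsup_n N_n^{1/n}=d^k$.
\end{definition}

For $k=1$, weak stability amounts to the holomorphic motion of the Julia sets, by the work of Ma\~n\'e, Sad and Sullivan \cite{MSS} and of Lyubich \cite{Lyu}. For $k\ge2$, Berteloot, Bianchi and Dupont \cite{BBD} replaced this motion by a measurable one, an equilibrium lamination, whose existence is called \emph{$\mu$-stability}. Building on \cite{BBD} and following Bianchi \cite{Bia}, Berteloot and Buff \cite{BeBu} proved that $\mu$-stability, weak stability, partial weak stability and the pluriharmonicity of $L$ are equivalent when $M$ is simply connected. Bianchi, Ji and Xie \cite{BJX} have recently shown that, for any connected $M$, the first three conditions are equivalent to the existence of an equilibrium web. All these criteria involve a single-valued motion, either of the measure $\mu_\lambda$ or of a positive proportion of the cycles.

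The closest result on multivalued motions is due to Ji and Xie \cite{JX}. For algebraic one-parameter families with bifurcations, they prove that the gonality and the ratio of genus to degree tend to infinity along generic sequences of periodic curves. The principle that bifurcations force these curves to ramify, which we also use, appears there. Their theorem concerns the whole algebraic parameter curve and provides no rate.\\

Our main result holds over arbitrarily small parameter spaces. It is proved in Section \ref{SecProp}.

\begin{proposition}\label{PropMain}
Let $f$ be a holomorphic family of degree $d\ge2$ endomorphisms of $\P$ over a connected complex manifold $M$. If $L$ is not pluriharmonic, there exists $c>0$ such that $N_n\le d^{kn}e^{-cn}$ for all large $n$.
\end{proposition}

In particular, the components of degree at most $e^{cn/2}$ then have total degree at most $d^{kn}e^{-cn/2}$. Thus, over any neighbourhood of a bifurcation parameter, all but an exponentially small proportion of the periodic points have exponentially many determinations. In Section \ref{SecThm} we deduce the following equivalences (see Theorem \ref{ThmFull} for a longer list).

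\begin{theorem}\label{ThmMain}
Let $f$ be a holomorphic family of degree $d\ge2$ endomorphisms of $\P$ over a connected complex manifold $M$. Then
\begin{center}
$f$ is $\mu$-stable $\Leftrightarrow$ $f$ is weakly stable $\Leftrightarrow$ $f$ is very weakly stable.
\end{center}
If $M$ is simply connected, these conditions hold if and only if $f$ is virtually stable.
\end{theorem}

Over a simply connected $M$ there is therefore a gap: either $N_n\sim d^{kn}$, or $d^{-kn}N_n$ decays exponentially. We obtain no explicit value for $c$. However, a standard horseshoe construction shows that no smaller number can replace $d^k$, even if one counts only cycles which move holomorphically and remain repelling. It suffices to apply the next statement at a bifurcation parameter.

\begin{proposition}\label{PropSharp}
For every family $f$, every $\lambda_0\in M$ and every $t<d^k$, there is a ball centered at $\lambda_0$ over which the collections $\cali L_n^r$ can be chosen with $\limsup_n|\cali L_n^r|^{1/n}>t$.
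\end{proposition}

To prove Proposition \ref{PropMain} we estimate in two ways the ramification of a typical component of degree $q=e^{o(n)}$. An interpolation determinant shows that it is $o(nq)$. On the other hand, such a component only meets $C_f$ exponentially close to its ramification points, and a capacity estimate then forces $L$ to be harmonic.

\section{Counting periodic points}\label{SecCount}

In this section and the next one, the parameter space is a neighbourhood of the closed unit disc $\overline\D$, and $\D_r:=\{|\lambda|<r\}$. The letters $C,c$ denote positive constants, independent of $n$ and of $\lambda\in\D$, which may change from line to line. We omit $\lambda$ when it is fixed, and we write $x_j:=f_\lambda^j(x)$. A sequence of finite sets is \emph{negligible} if their cardinalities are $O(d^{kn}e^{-cn})$ for some $c>0$.

We endow $\P$ with the Fubini--Study form $\omega$ and distance $\dist$, and we lift $f_\lambda$ to a holomorphic family $F_\lambda$ of homogeneous maps of $\C^{k+1}$. The Green function $G(\lambda,z):=\lim d^{-n}\log\|F^n_\lambda(z)\|$ is plurisubharmonic and satisfies $G\circ F=dG$. Moreover $G-\log\|z\|$ is bounded and H\"older continuous on $\D\times\P$ (see \cite{BaBe,DS}). Three standard facts will be used repeatedly.

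\begin{itemize}
\item[(F1)] An inverse branch of $f_\lambda^j$ on a ball of radius $r\le1$ has derivative at most $C/r$ on the concentric ball of radius $r/2$, with $C$ independent of $j$. The same holds for a periodic graph over a disc of radius $r$ in $\D$. Indeed, the branch has a lift $\tilde g$ with $F^j\circ\tilde g=\sigma$, where $\sigma$ is the standard section over an affine chart, and the graph has an $F$-periodic lift. The function $G$ is bounded on these lifts, so they take values in $\{C^{-1}\le\|z\|\le C\}$ and Cauchy's estimate applies.

\item[(F2)] Fix $C_1$ such that $\ell:=C_1-\log|\Jac f_\lambda|\ge1$. By the inverse function theorem, $\|Df(x)^{-1}\|\le Ce^{\ell(x)}$ and $f$ is injective on $B(x,ce^{-\ell(x)})$.

\item[(F3)] Set $d_n(x,y):=\max_{0\le j\le n}\dist(x_j,y_j)$, where the two orbits may correspond to different parameters. An \emph{$(n,\eta)$-cell} is a set of $d_n$-diameter at most $\eta$. In a product of projective and Euclidean spaces, an analytic set of pure dimension $p\le k$ has volume at least $c_\eta$ in the $\eta$-ball about any of its points, whatever the number of factors (Lelong's inequality). As Gromov observed \cite{Gro}, it follows that an algebraic set $Y\subset\P$ of pure dimension $p$ is covered by $C_\eta n^kd^{pn}\deg Y$ such cells.
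\end{itemize}

\begin{definition}
An $n$-periodic point $x$ of $f_\lambda$ is \emph{$\epsilon$-good} if $f_\lambda^n$ has an inverse branch $g_x$ on $B(x,e^{-\epsilon n})$ such that $g_x(x)=x$ and $\|Dg_x\|\le1/2$.
\end{definition}

Given $a\in\P$, we attach to each $\epsilon$-good point $x\in B(a,e^{-\epsilon n}/4)$ the preimage $x^*:=g_x(a)$ of $a$. The map $x\mapsto x^*$ is injective, since $x^*$ determines the branch and a contraction has at most one fixed point. By (F1),
\begin{equation}\label{EqShadow}
d_n(x,x^*)\le Ce^{\epsilon n}\dist(x,a).
\end{equation}

Our first lemma is a variant of the exponential equidistribution theorem of De Th\'elin, Dinh and Kaufmann \cite{DDK}. We include a proof because uniformity in $\lambda$ is needed. The construction of inverse branches is that of \cite{BD2,DS}.

\begin{lemma}\label{LemGood}
For every $\epsilon>0$ there are $C,c>0$ such that, for all $\lambda\in\D$ and all $n$, the set $J_\lambda$ contains at least $d^{kn}(1-Ce^{-cn})$ points which are $n$-periodic and $\epsilon$-good.
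\end{lemma}

\begin{proof}
We may assume that $\epsilon$ is small and $n$ is large. Set $\rho:=e^{-\epsilon n}$, $m:=\lfloor n/2\rfloor$ and $r:=K\rho$, with $K$ a large constant. The currents $R_j:=d^{-kj}(f^j)_*[f(C_f)]$ on $\P$ have mass $O(d^{-j})$. Let $R:=\sum_{j\ge0}R_j$. For $a$ outside the postcritical set, let $\nu(a)$ be the average, over the lines $\Delta\ni a$, of the mass of $R\wedge[\Delta]$ in $B(a,r)$. We first check that
\begin{equation}\label{EqNu}
\int\nu\,d\mu\le Cr^c.
\end{equation}

Write $R=\|R\|\omega+dd^cu$ and consider the random automorphism $\tau=\id+K'rA$, where $A$ is uniformly distributed on the unit sphere of matrices. For a suitable constant $K'$, the law of $\tau(a)$ is radial about $a$, is carried by $B(a,Cr)$, and gives mass at least $1/2$ to the complement of $B(a,2r)$. By Jensen's formula on the lines through $a$,
$$\psi(a):=\mathbb E\,u(\tau(a))-u(a)+Cr^2\ge c\,\nu(a).$$
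Unitary invariance gives $\int\psi\,\omega^k=Cr^2$. Now $dd^c\psi$ is a difference of positive closed currents of bounded mass, and the Green current differs from $\omega_p:=d^{-p}(f^p)^*\omega$ by the $dd^c$ of a function of size $O(d^{-p})$. By Stokes' formula,
$$\int\psi\,d\mu\le\int\psi\,\omega_p^k+Cd^{-p}\le C^pr^2+Cd^{-p}.$$
Taking for $p$ a small multiple of $\log(1/r)$ yields \eqref{EqNu}.

Consider the $d^{kn}$ germs $g$ of inverse branches of $f^n$ at $a$. Say that $g$ \emph{fails at step $j<n$} along $\Delta$ if $j$ is the first integer for which the continuation of $f^{n-j}\circ g$ along $\Delta\cap B(a,r)$ meets $f(C_f)$. A germ which never fails can be continued along this disc. Distinct branches of $f^{-j}$ which have not failed earlier give disjoint discs. Hence the proportion of germs failing at step $j$ along $\Delta$ is at most the mass of $R_j\wedge[\Delta]$ in $B(a,r)$.

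We discard the germs which fail before step $m$ along at least a quarter of the lines. This condition depends only on the point $f^{n-m}(g(a))\in f^{-m}(a)$, and it concerns a proportion at most $4\nu(a)$. We also discard the proportion $O(d^{-m})$ of germs which fail at a step $j\ge m$ along at least a quarter of the lines.

The Sibony--Wong theorem \cite{SW} states that a germ of holomorphic function at $0\in\C^k$, which extends with a uniform bound to the unit discs of half of the lines through $0$, extends to a ball whose radius depends only on $k$. Applied to the lifts of (F1), it shows that the remaining germs extend to $B(a,cr)$. Their images are disjoint, so
$$\sum_g\int g^*\omega\wedge\omega^{k-1}\le d^{(k-1)n}.$$
We discard a further proportion $d^{-n/2}$, so that each remaining integral is at most $d^{-n/2}$. Then (F1) and the mean value inequality give $\|Dg\|\le Cr^{-k}d^{-n/4}\le d^{-n/5}$ on $B(a,10\rho)$.

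Let $(\chi_i)$ be a partition of unity by $O(\rho^{-2k})$ functions, with supports of diameter at most $\rho$ and $\|\chi_i\|_{\mathcal C^2}=O(\rho^{-2})$. Suppose that $a\in J\cap\supp\chi_i$. Each remaining branch with $g(a)\in\supp\chi_i$ has a fixed point $\lim_pg^p(a)\in J$, which is $\epsilon$-good and lies within $d^{-n/5}$ of $g(a)$. Distinct branches give distinct points. With $\Lambda:=d^{-k}f_*$, we get
$$d^{-kn}\sum_{x\in J\text{ good}}\chi_i(x)\ge(1-4\nu(a))\mu(\chi_i)-\Lambda^m\big|\Lambda^{n-m}\chi_i-\mu(\chi_i)\big|(a)-C\rho^{-2}d^{-n/5}.$$
The operator $\Lambda$ preserves $\mu$-integrals, and $\|\Lambda^p\chi-\mu(\chi)\|_{L^1(\mu)}\le Cd^{-p}\|\chi\|_{\mathcal C^2}$, with $C$ controlled by the bound on $G-\log\|z\|$ (see \cite{DS}). We integrate in $a$ against $\chi_i\mu/\mu(\chi_i)$ and sum over the indices with $\mu(\chi_i)\ge\rho^{2k+1}$. By \eqref{EqNu}, the number of good points in $J$ is at least
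$$d^{kn}\big(1-C\rho-Cr^c-C\rho^{-4k-3}d^{-n/5}\big).$$
As $\epsilon$ is small, the lemma follows.
\end{proof}

\begin{lemma}\label{LemCell}
For every $\delta>0$ there are $\epsilon,\eta>0$ such that, for large $n$ and all $\lambda\in\D$, an $(n,\eta)$-cell contains at most $e^{\delta n}$ points which are $n$-periodic and $\epsilon$-good for $f_\lambda$.
\end{lemma}

\begin{proof}
Let $x$ be a good point of the cell. As $|\Jac f^n(x)|\ge1$, at most $C_1n/A$ indices $j<n$ satisfy $\ell(x_j)>A$. For the other indices, $f$ is injective on $B(x_j,3\eta)$ if $\eta$ is small in terms of $A$. Hence any point $a$ has at most $d^{kC_1n/A}$ preimages under $f^n$ within $d_n$-distance $2\eta$ of $x$. Cover $\P$ by $C_\eta e^{2k\epsilon n}$ balls $B(a,c\eta e^{-\epsilon n})$. By \eqref{EqShadow}, the cell contains at most $C_\eta e^{2k\epsilon n}d^{kC_1n/A}$ good points. It remains to take $A$ large and $\epsilon$ small.
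\end{proof}

Next comes a large deviation estimate. Fix a distance defining the weak topology on probability measures. For an $n$-periodic point $x$ of $f_\lambda$, set $m_x:=\frac1n\sum_{j<n}\delta_{x_j}$ and
$$E_\lambda(x):=\dist(m_x,\mu_\lambda)+\Big|\frac1n\log|\Jac f_\lambda^n(x)|-L(\lambda)\Big|.$$

\begin{lemma}\label{LemLD}
For every $\lambda\in\D$ and $\delta>0$, the sets of $n$-periodic points $x$ with $E_\lambda(x)>\delta$ are negligible.
\end{lemma}

\begin{proof}
By Lemma \ref{LemGood}, we need only consider points with $\sum_{j<n}\ell(x_j)\le C_1n$. By Lemmas \ref{LemGood} and \ref{LemCell}, to each $c>0$ corresponds an $\eta>0$ such that sets of $n$-periodic points are negligible whenever they are covered by $d^{kn}e^{-cn}$ cells of type $(n,\eta)$.

Let $\psi$ be a continuous function. Entropy is upper semicontinuous \cite{New}, and $\mu$ is the only invariant measure with the maximal entropy $k\log d$ \cite{BD2}. So there is $c>0$ such that every invariant probability measure $m$ with $m(\psi)\ge\mu(\psi)+\delta$ has entropy at most $k\log d-2c$. Misiurewicz's construction (see the proof of \cite[Theorem 8.6]{Wal}) associates to a sequence of $(n,\eta/2)$-separated sets a limit of averages of their orbit measures, whose entropy is at least the growth rate of the sets. It follows that the sets $\{x\colon m_x(\psi)\ge\mu(\psi)+\delta\}$ are negligible.

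This applies in particular to $\pm\min(\ell,A)$. Since $\ell\in L^1(\mu)$, it remains to find $A$ for which the points satisfying
\begin{equation}\label{EqDeep}
\sum_{j<n,\ \ell(x_j)>A}\ell(x_j)>\delta n
\end{equation}
form negligible sets.

Fix a large constant $H$ and let $Y_p:=\{y\colon\sum_{j<p}\ell(y_j)\ge Hp\}$. If $y\in Y_p$ then, by (F1), the point $y_p$ lies within $Ce^{(C_1-H)p/k}$ of the set of critical values of $f^p$. This set is a hypersurface of degree $O(pd^{(k-1)p})$. As $H$ is large, the $d_{kp}$-distance from $y_p$ to it is at most $C2^{-p}$. We apply (F3) to $\P$ during $p$ steps, and to this hypersurface during the next $kp$ steps. For large $p$, we find that $Y_p$ is covered by
\begin{equation}\label{EqYp}
C_\eta\,p^{2k+1}d^{k(k+1)p}d^{-p}
\end{equation}
cells of type $((k+1)p,\eta)$.

Let $x$ satisfy \eqref{EqDeep}. For each $j$ with $\ell(x_j)>A$, let $p(j)$ be the largest $p$ such that $x_j\in Y_p$. Then $\lfloor A/H\rfloor\le p(j)\le C_1n/H\le n/(k+1)$, and the sum of the $\ell(x_i)$ over $[j,j+p(j))$ is at most $2Hp(j)$. Going from left to right, we cover all such $j\in[0,n)$ by disjoint intervals of this form. This shows that the union of the arcs $[j,j+(k+1)p(j))$ of $\Z/n\Z$ has at least $\delta n/(4H)$ elements. Vitali's lemma provides disjoint arcs among them with
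$$\sum p(j)\ge\delta'n,\qquad\delta':=\frac{\delta}{12(k+1)H}.$$

Take the $\eta$ which corresponds to $c=\frac12\delta'\log d$. The selected arcs and the gaps between them cut $\Z/n\Z$ into at most $2n/\lfloor A/H\rfloor$ pieces. We use \eqref{EqYp} on the arcs and (F3) on the gaps. The number of possible configurations of arcs, and the product over the pieces of the factors $C_\eta(\text{length})^{2k+1}$, are both at most $e^{\tau n}$, where $\tau\to0$ as $A\to\infty$. Our points are thus covered by $d^{kn}d^{-\delta'n}e^{2\tau n}$ cells of type $(n,\eta)$, which suffices when $A$ is large.
\end{proof}

The last lemma of this section says that periodic graphs of moderate size rarely meet the critical set.

\begin{lemma}\label{LemCrit}
There is $\epsilon_1>0$ with the following property. Let $\Sigma_n$ be the set of points $(\lambda,x)\in C_f$, with $\lambda\in\D_{1/2}$, which lie on an $n$-periodic graph over the disc $D(\lambda,e^{-\epsilon_1n})$. For every $\eta>0$, the set $\Sigma_n$ is covered by $O(d^{kn}e^{-\epsilon_1n})$ cells of type $(n,\eta)$.
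\end{lemma}

\begin{proof}
Set $r:=e^{-\epsilon_1n}$ and $m:=n-\lfloor\delta n\rfloor$, with $\delta<1/2$ to be chosen. Let $B_t\subset\C^k$ be the ball of radius $t$ and $\beta$ the Euclidean K\"ahler form. By resolution of singularities, the part of $C_f$ above $\D_{1/2}$ is covered by finitely many sets $\iota(B_1)$, where $\iota=(\lambda,h_0)$ is holomorphic near $\overline{B_4}$ and takes values in $C_f\cap(\D\times\P)$. We fix one of them and a lift $H_0$ of $h_0$. Set $h_j:=f_\lambda^j(h_0)$, $H_j:=F_\lambda^j(H_0)$ and $\omega_j:=h_j^*\omega$. The potential $\log\|H_j\|$ of $\omega_j$ is $O(d^j)$.

Consider the $(k+2)\times(k+1)$ matrix with columns $(0,H_m)$ and $(\partial_i\lambda,\partial_iH_m)$, $1\le i\le k$. Let $a$ be the minor obtained by deleting the first row. Let $b$ range over the products of one of the other maximal minors by a coordinate of $H_m$. Up to positive constant factors,
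\begin{equation}\label{EqMinors}
\omega_m^k=\frac{|a|^2}{\|H_m\|^{2k+2}}\,\beta^k,\qquad i\,d\lambda\wedge d\bar\lambda\wedge\omega_m^{k-1}=\frac{\sum|b|^2}{\|H_m\|^{2k+2}}\,\beta^k.
\end{equation}

Suppose that $y\in B_1$ and $\iota(y)\in\Sigma_n$. The differential at $\iota(y)$ of the map $f^m$ of $\D\times\P$ has rank at most $k$. Its image contains that of $d(\lambda,h_m)(y)$. It also contains the tangent vector $(1,v)$ to a periodic graph, and $\|v\|\le C/r$ by (F1). So the determinant formed by $(1,v)$ and the $k$ partial derivatives of $(\lambda,h_m)$ vanishes. Expanding it, we get $r\,a(y)=\tau\,b(y)$ for one of the functions $b$ and some $\tau\in\C$ with $|\tau|\le C_2$, where $C_2$ is a constant. We may treat each $b$ separately.

If $|a|>\|H_m\|^{k+1}$ somewhere in $B_2$, let $\Gamma$ be the hypersurface $\{ra=\tau b\}$ of $B_4\times\C$. The function $\log|ra-\tau b|$ is at most $Cd^m$ for bounded $\tau$, and at least $-Cd^m$ at a point of $B_2\times\{0\}$. Its $L^1_{\rm loc}$ norm is therefore $O(d^m)$. Otherwise, let $\Gamma:=B_4\times\{0\}$. In both cases the points $y$ under consideration lift to $\Gamma\cap\{|\tau|\le C_2\}$. Set $\Gamma':=\Gamma\cap(B_2\times\{|\tau|<C_2+1\})$. By \eqref{EqMinors},
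\begin{equation}\label{EqDeg}
\omega_m^k\le Cr^{-2}\beta\wedge(\beta+\omega_m)^{k-1}\quad\text{on }\Gamma'.
\end{equation}

By Lelong's inequality for the graph of $(h_0,\dots,h_n)$ over $\Gamma$, the number of cells needed is at most
$$C_\eta\int_{\Gamma'}\Big(i\,d\tau\wedge d\bar\tau+\beta+\sum_{j\le n}\omega_j\Big)^k.$$
We expand this into $O(n^k)$ terms and use the Chern--Levine--Nirenberg inequality. The terms containing $d\tau\wedge d\bar\tau$ are $O(d^md^{(k-1)n})$. The other terms are integrals over a subset of $B_2$, because $\Gamma\to B_4$ is injective above the complement of a null set. Those with a factor $\beta$, or a factor $\omega_j$ with $j\le m$, are again $O(d^md^{(k-1)n})$. Finally, $\omega_j\le C^{n-m}(\beta+\omega_m)$ for $m<j\le n$. By \eqref{EqDeg}, the remaining terms are thus $O(C^{\delta n}r^{-2}d^{(k-1)n})$. We conclude by choosing $\delta$ small, and then $\epsilon_1$ small.
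\end{proof}

\section{Ramification of components of small degree}\label{SecRam}

Let $V$ be a component of $\Per_n$ over $\D$, and let $\pi:\widetilde V\to\D$ be the projection of its normalization. We denote by $\Ram(V)$ the sum of the numbers $e_v-1$ over $v\in\pi^{-1}(\D_{1/2})$, where $e_v$ is the local degree of $\pi$ at $v$.

\begin{proposition}\label{PropRam}
Let $n$ tend to infinity along a subsequence, and let $V_n$ be a component of $\Per_n$ of degree $q_n=e^{o(n)}$. Assume that there is $\epsilon_n\to0$ such that, for every $x$ in the fiber of $V_n$ above $0$, all the points $x_j$ are $\epsilon_n$-good and $E_0(x)\le\epsilon_n$. Then $\Ram(V_n)=o(nq_n)$.
\end{proposition}

We shall use a determinant of polynomials built from the iterates of $F$, in the spirit of Baker \cite{Bak}. The main work is to interpolate most functions on the fiber by polynomials of subexponential size.

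\begin{proof}
We drop the index $n$ from $V_n$ and $q_n$, and denote by $X$ the fiber above $0$. Its points are simple fixed points of $f_0^n$, so $|X|=q$. For $x\in X$ we choose a lift $\tilde x$ fixed by $F_0^n$, and set $\tilde x_j:=F_0^j(\tilde x)$.

Uniformly in $x\in X$, we have $m_x\to\mu_0$ and $m_x(\ell)\to\mu_0(\ell)$. Hence $m_x((\ell-A)^+)\to\mu_0((\ell-A)^+)$ for every $A$, and the limit is small when $A$ is large. This uniform integrability implies that
\begin{equation}\label{EqUI}
\sum_{j\in I}\ell(x_j)=o(n)\quad\text{whenever }I\subset[0,n)\text{ and }|I|=o(n).
\end{equation}

Fix $0<\theta<1/2$. A small constant $\kappa>0$ will be chosen in Step 4, and we set $\rho:=e^{-\kappa n}$. The letter $K$ denotes constants which may depend on $\theta$, but not on $\kappa$ or $n$. For a holomorphic function $P$ on $\D\times\C^{k+1}$, set
$$\|P\|:=\sup\{|P(\lambda,z)|\;\colon\;|\lambda|\le3/4,\ G(\lambda,z)\le0\},\qquad\ev P:=(P(0,\tilde y))_{y\in X}\in\C^X.$$
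The iterates $F^j_\lambda(z)$ are uniformly bounded on $\{G\le0\}$.

\medskip\noindent\emph{Step 1: inverse branches on balls of fixed size.}
This is the usual argument of hyperbolic times. Let $\xi:=\frac1{20}\log d$ and
$$\varphi:=\big(\log(2\|(Df_0^p)^{-1}\|)+5\xi p\big)^+.$$
The Lyapunov exponents of $\mu_0$ are at least $\frac12\log d$ \cite{BD1}. By the subadditive ergodic theorem, we may fix $p$ with $\mu_0(\varphi)<\theta\xi p$. By (F2) and uniform integrability, $m_x(\varphi)<\theta\xi p$ for all $x\in X$ when $n$ is large. The maximal ergodic inequality then shows that all but $\theta n$ indices $t\in\Z/n\Z$ satisfy
$$\sum_{i=1}^l\varphi(x_{t-ip})\le l\xi p\quad\text{for every }l\ge1.$$

The inverse branch of $f_0^p$ which sends $y_p$ to $y$ is defined on a ball of radius $c_pe^{-2\varphi(y)}$, where its derivative is at most $e^{\varphi(y)-5\xi p}$. Let $\eta:=c_pe^{-2\xi p}<1$. By induction on $l$, for $t$ as above, the branch of $f_0^{-lp}$ which sends $x_t$ to $x_{t-lp}$ is defined on $B(x_t,\eta)$ and has derivative at most $e^{-4\xi lp}$ there.

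Some index $t$ is suitable for all the points of a subset $X'\subset X$ with $|X'|\ge(1-\theta)q$. Let $m:=p\lceil\kappa n/(\xi p)\rceil$. Replacing $V$ by an iterated image changes neither the hypotheses nor $\Ram(V)$, so we may assume that $t=m$. Then, for every $x\in X'$, there is an inverse branch $g$ of $f_0^m$ on $B(x_m,\eta)$ with $g(x_m)=x$ and with image in $B(x,\rho)$.

\medskip\noindent\emph{Step 2: separating distant points.}
Let $s:=\lceil K\kappa n\rceil$ and $w(y):=\|F_0^m(\tilde y)\|^s$, so that $C^{-s}\le w\le C^s$. We claim that, if $K$ is large enough, there is for every $x\in X'$ a function $H_x(\lambda,z)$, homogeneous of degree $N':=sd^m$ in $z$, such that
\begin{equation}\label{EqPeak}
\frac{|H_x(0,\tilde x)|}{w(x)}\ge\frac12,\qquad\frac{|H_x(0,\tilde y)|}{w(y)}\le\begin{cases}2&\text{for all }y\in X,\\ \rho&\text{if }\dist(x,y)\ge\rho,\end{cases}
\end{equation}
and $\|H_x\|\le e^{K\kappa n}$, with another constant $K$.

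We use the classical construction of peak sections. Let $\sigma$ be the section of $\mathcal O(1)$ whose Fubini--Study norm attains its maximum $1$ at $x_m$. Outside $B(x_m,\eta/2)$ this norm is at most $e^{-c\eta^2}$. Let $\chi$ be a cut-off function supported in $B(x_m,\eta)$ and equal to $1$ on $B(x_m,\eta/2)$. We endow $(f_0^m)^*\mathcal O(s)$ with the pulled-back metric, which is semipositive. Let $h$ be the smooth section equal to $(f_0^m)^*(\chi\sigma^s)$ on the image of $g$ and to $0$ elsewhere. Then $|\bar\partial h|\le KC^me^{-c\eta^2s}$.

Since the anticanonical bundle of $\P$ is positive, H\"ormander's theorem (see \cite{Dem}) gives $v$ with $\bar\partial v=\bar\partial h$ and $\|v\|_{L^2}\le C\|\bar\partial h\|_{L^2}$. On balls of radius $r=C^{-m}/s$, the bundle has holomorphic frames of norm comparable to $1$. Therefore
$$|v|\le C\big(r^{-k}\|v\|_{L^2}+r\sup|\bar\partial h|\big)\le Ks^kC^me^{-c\eta^2s}\le\rho$$
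when the constant in the definition of $s$ is large. The holomorphic section $h-v$ is a homogeneous polynomial $H_x(0,\cdot)$ of degree $N'$ which satisfies \eqref{EqPeak}.

The Ohsawa--Takegoshi theorem (see \cite{Dem}) extends holomorphic functions from $\{0\}\times\C^k$ to $\D\times\C^k$, with an $L^2$ bound whose constant does not depend on the plurisubharmonic weight. We apply it in an affine chart, with the weight $2N'G(\lambda,1,z)+(k+1)\log(1+\|z\|^2)$. The $L^2$ bound forces the extension to be a polynomial of degree at most $N'$ in $z$. Its homogenization $H_x$ is such that $|H_x|e^{-N'G}$ has $L^2$ norm at most $C^s$ on $\D\times\P$. Since $G$ is H\"older continuous, $N'G$ has bounded oscillation on balls of radius $(N')^{-C}$ in local charts. The mean value inequality gives $\|H_x\|\le C^s(N')^C\le e^{K\kappa n}$, as claimed.

\medskip\noindent\emph{Step 3: separating close points.}
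Partition $X'$ into \emph{clusters}, namely the classes of the equivalence relation generated by $\dist(x,y)<\rho$. They have diameter at most $q\rho$. In each cluster we choose a point $a$ and consider the injection $x\mapsto x^*\in f_0^{-n}(a)$ of Section \ref{SecCount}. By \eqref{EqShadow},
\begin{equation}\label{EqClose}
d_n(x,x^*)\le\rho\,e^{o(n)}.
\end{equation}

Two distinct points $x,y$ of a cluster \emph{split at time $j$} if $x_j^*\ne y_j^*$ and $x^*_{j+1}=y^*_{j+1}$. Any non-empty subset of a cluster contains a point which splits from the other points of the subset at no more than $\log_2q$ different times. To find it, descend from $a$ in the tree of preimages spanned by the subset, and choose at each fork the subtree with fewest leaves. Removing such points one after the other, we order the cluster so that each $x$ splits from all the later points at times belonging to a set $I(x)$, with $|I(x)|\le\log_2q$.

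By \eqref{EqUI} and \eqref{EqClose}, the point $x_j^*$ lies in the ball $B(x_j,ce^{-\ell(x_j)})$ on which $f_0$ is injective. The other preimages of $x^*_{j+1}$ thus lie outside this ball. So there is a product $Q_{x,j}$ of $d^k-1$ linear forms which vanishes at all these other preimages, each form having modulus $1$ at $\tilde x_j$ and norm at most $Ce^{\ell(x_j)}$. Let also $l_{x,j}$ be a linear form of bounded norm with $|l_{x,j}(\tilde x_j)|=1$.

We need the resulting polynomials to have a degree independent of $x$. To this end we cut $[0,n)$ into blocks $[u,v)$ of a fixed length $b$, the last one being possibly shorter, and we set $e_0:=(d^k-1)/(d-1)$. To a block we attach the function
$$l_{x,u}(F_\lambda^uz)^{e_0}\prod_{u\le j<v}Q_{x,j}(F_\lambda^jz)\quad\text{if it meets }I(x),\qquad l_{x,v}(F_\lambda^vz)^{e_0}\quad\text{otherwise}.$$
Both have degree $e_0d^v$. The product $T_x$ of these functions therefore has a degree $N''$ independent of $x$, and $|T_x(0,\tilde x)|=1$.

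The blocks which meet $I(x)$ contain $o(n)$ indices. By \eqref{EqUI}, multiplying the bounds for the linear factors gives $\|T_x\|\le e^{Cn/b+o(n)}$. We choose $b$ so that this bound is at most $e^{\theta\kappa n/10}$ for large $n$. If $y$ comes after $x$ in the same cluster, one of the linear factors vanishes at some $y_j^*$. By \eqref{EqClose},
\begin{equation}\label{EqTest}
|T_x(0,\tilde y)|\le\rho\,e^{\theta\kappa n/10+o(n)}.
\end{equation}

\medskip\noindent\emph{Step 4: interpolating most functions at small cost.}
The functions $P_x:=H_xT_x$ are homogeneous of degree $N:=N'+N''$. Consider the matrix $A:=(P_x(0,\tilde y)/w(y))_{x,y\in X'}$. Let $A_0$ be obtained from $A$ by setting to zero the entries for which $y$ lies in another cluster than $x$, or comes after $x$. The matrix $A_0$ is triangular. By \eqref{EqPeak}, \eqref{EqTest} and $q=e^{o(n)}$,
$$|\det A_0|\ge2^{-q},\qquad\|A_0\|\le e^{\theta\kappa n/5},\qquad\|A-A_0\|\le e^{-\kappa n/2}.$$
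The first two bounds show that at most $\theta q$ singular values of $A_0$ are smaller than $e^{-\kappa n/4}$. By the third one, $A$ has at least $(1-2\theta)q$ singular values larger than $\frac12e^{-\kappa n/4}$.

Recall that $w\ge C^{-s}$ and $\|P_x\|\le e^{K\kappa n}$. Taking linear combinations of the $P_x$, we obtain a subspace $W\subset\C^X$ with $\dim W\ge(1-2\theta)q$ and with the following property. Every unit vector of $W$ equals $\ev P$ for some $P$ which is homogeneous of degree $N$ and satisfies $\|P\|\le e^{K\kappa n}$. We now fix $\kappa$ so that $K\kappa\le\theta$.

\medskip\noindent\emph{Step 5: interpolating all functions at exponential cost.}
Call $P$ \emph{admissible} if $P(\lambda,\zeta z)=\zeta^NP(\lambda,z)$ whenever $\zeta^{d^n-1}=1$. Write $F_0(z)-F_0(z')=\mathsf M(z,z')(z-z')$ with a polynomial matrix $\mathsf M$. For $x\in X$, consider the B\'ezoutian
$$B_x(\lambda,z):=\det\big(\mathsf M(F_\lambda^{n-1}z,\tilde x_{n-1})\cdots\mathsf M(z,\tilde x_0)-\id\big).$$
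We have $\|B_x\|\le C^n$. If $z\ne\tilde x$ is fixed by $F_0^n$, then $z-\tilde x$ lies in the kernel of the above matrix for $\lambda=0$, so $B_x(0,z)=0$. Since the multipliers of $x$ have modulus at least $2$,
$$|B_x(0,\tilde x)|=(d^n-1)\,|\det(Df_0^n(x)-\id)|\ge1.$$
The functions $\sum_{\zeta^{d^n-1}=1}\zeta^{-N}B_x(\lambda,\zeta z)$ are admissible. They show that every unit vector of $\C^X$ equals $\ev P$ for some admissible $P$ with $\|P\|\le C^n$, where $C$ does not depend on $\theta$.

\medskip\noindent\emph{Step 6: Jensen's formula.}
Choose an orthonormal basis of $\C^X$ which contains a basis of $W$, and write it as $\ev P_1,\dots,\ev P_q$ by means of Steps 4 and 5. For generic $\lambda$, let $z_1,\dots,z_q$ be lifts fixed by $F_\lambda^n$ of the points of $V$ above $\lambda$, and set
$$\Phi(\lambda):=\log|\det(P_i(\lambda,z_j))|.$$
Each lift is unique up to a $(d^n-1)$-th root of unity. So the power $2(d^n-1)$ of the determinant is single-valued, and it extends holomorphically to $\D$. Thus $\Phi$ is subharmonic and $\Phi(0)=0$. By Hadamard's inequality,
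$$\Phi\le\tfrac q2\log q+C\theta nq\quad\text{on }\D_{3/4}.$$

Near $v\in\widetilde V$, write $\lambda-\pi(v)=t^{e}$ with $e=e_v$. The $e$ corresponding columns are the values of one holomorphic vector function at the points $\zeta t$, $\zeta^e=1$. After a constant invertible linear combination, they are divisible by $1,t,\dots,t^{e-1}$. Each $v$ therefore contributes at least $(e_v-1)/2$ to the Riesz mass of $\Phi$ at $\pi(v)$. Jensen's formula gives
$$\tfrac12\log\tfrac32\cdot\Ram(V)\le\tfrac q2\log q+C\theta nq.$$
As $\log q=o(n)$ and $\theta$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Proposition \ref{PropMain}}\label{SecProp}

Assume that $L$ is not pluriharmonic and that $N_n=d^{kn}e^{-o(n)}$ along a subsequence, to which we restrict ourselves from now on.

A good point is a simple fixed point of $f_\lambda^n$. It lies on a single component and accounts for exactly one of its sheets. By Lemma \ref{LemGood} and the bound on the total degree, the components which contain a point above $\lambda$ that is not $\epsilon$-good form a negligible set. Hence negligible subsets of a fiber meet only a negligible set of components.

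Choose a holomorphic embedding in $M$ of a neighbourhood of $\overline\D$, such that $L$ is not harmonic on $\D_{1/4}$. Distinct components over $M$ with good points above $0$ contain distinct components over $\D$. We may therefore replace $M$ by $\D$, and we still have $N_n=d^{kn}e^{-o(n)}$.

\medskip\noindent\emph{Choice of a component.}
Let $r:=e^{-\epsilon_2n}$, with $0<\epsilon_2\le\epsilon_1$ to be chosen. Let $\cali N_n$ be an $r^2$-dense subset of $\D_{1/2}$ with $O(r^{-4})$ elements. We claim that there are $\epsilon_n\to0$ and components $V=V_n$, of degree $q$, such that:
\begin{itemize}
\item[(a)] $q=e^{o(n)}$;
\item[(b)] all the points of $V$ above $\cali N_n$ are repelling;
\item[(c)] if $V$ contains a graph over a disc $D(\lambda,r)$ with $\lambda\in\D_{1/2}$, then no iterated image of this graph meets $C_f$ above $\lambda$;
\item[(d)] for every point $x$ of $V$ above $0$, all the $x_j$ are $\epsilon_n$-good and $E_0(x)\le\epsilon_n$;
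\item[(e)] for $\lambda$ outside a subset of $\D$ of area at most $\epsilon_n$, all the points $x$ of $V$ above $\lambda$ satisfy $E_\lambda(x)\le\epsilon_n$.
\end{itemize}

At least half of the components have degree at most $4d^{kn}/N_n$, and so satisfy (a). It suffices to show that the other conditions exclude $o(N_n)$ components.

Let $\epsilon,\eta$ be given by Lemma \ref{LemCell} for $\delta=\epsilon_1/2$. We first exclude the components which contain a point above $\cali N_n$ that is not $\epsilon$-good, together with their iterated images. By Lemma \ref{LemGood} their number is $O(nr^{-4}d^{kn}e^{-cn})$, where $c$ does not depend on $\epsilon_2$. The remaining components satisfy (b). If one of them violates (c) then, by (F1), one of its images contains an $\epsilon$-good point above $\cali N_n$ at $d_n$-distance $O(r)$ from $\Sigma_n$. By Lemma \ref{LemCrit}, applied with $\eta/2$, and by Lemma \ref{LemCell}, this concerns $O(nr^{-4}d^{kn}e^{-\epsilon_1n/2})$ components. We fix $\epsilon_2$ so small that both exceptional sets are negligible.

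Now replace $\epsilon_n$ by a fixed positive number in (d) and (e). By Lemmas \ref{LemGood} and \ref{LemLD}, condition (d) excludes a negligible set of components. By Lemma \ref{LemLD}, for each $\lambda$, the proportion of components which violate the inequality in (e) above $\lambda$ tends to $0$. Dominated convergence and Markov's inequality show that (e) excludes $o(N_n)$ components. Letting $\epsilon_n$ tend to $0$ slowly enough, we obtain the claim.

By (a), (d) and Proposition \ref{PropRam},
\begin{equation}\label{EqSmall}
\Ram(V)=o(nq).
\end{equation}

\medskip\noindent\emph{The capacity estimate.}
We endow $\widetilde V$ with the flat metric $|d\pi|$, and denote by $\varrho$ the distance to the set of ramification points above $\D_{1/2}$. The function $\cali D:=\det Df_\lambda^n(x)$ is holomorphic on $\widetilde V$, and $\frac1n\log|\cali D|<C_1$. Hence
$$u:=\max\Big(\frac1n\log|\cali D|,\,-2C_1\Big)$$
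is subharmonic and uniformly bounded. Integrating the inequality $\Delta(u+2C_1)^2\ge2|\nabla u|^2$ against a cut-off function of $\lambda$, we get
\begin{equation}\label{EqEnergy}
\int_{\pi^{-1}(\D_{1/3})}|\nabla u|^2=O(q).
\end{equation}

Let us check that $u$ is harmonic on $\pi^{-1}(\D_{1/3})\cap\{\varrho>2r\}$. Through a point $v$ of this set passes an inverse branch of $\pi$ defined on $D(\pi(v),2r)$. By (c), the function $\cali D$ does not vanish on this branch above $D(\pi(v),r)$. By (b), we have $|\cali D|\ge1$ at a point of the branch within distance $r^2$ of $v$. Harnack's inequality for $C_1-\frac1n\log|\cali D|$ gives $\frac1n\log|\cali D(v)|\ge-C_1$. So $u=\frac1n\log|\cali D|$ near $v$, and this function is harmonic there.

Let $\psi$ be equal to $1$ on $\{\varrho\le3r\}$, to $0$ on $\{\varrho\ge\sqrt r\}$, and affine in $\log\varrho$ in between. For small $t$, every point of $\{\varrho<t\}$ above $\D_{1/3}$ is joined to a nearest ramification point by a straight segment. This set therefore has area at most $Ct^2\Ram(V)$. Since $\log(1/r)=\epsilon_2n$, we deduce from \eqref{EqSmall} that
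\begin{equation}\label{EqCap}
\int_{\pi^{-1}(\D_{1/3})}\big(\psi^2+|\nabla\psi|^2\big)\le C\,\frac{\Ram(V)}n=o(q).
\end{equation}

Let $\chi$ be a test function on $\D_{1/4}$, which we also view as a function on $\widetilde V$. The function $\chi(1-\psi)$ has compact support in the open set where $u$ is harmonic. By \eqref{EqEnergy}, \eqref{EqCap} and the Cauchy--Schwarz inequality,
$$\int_{\widetilde V}u\,\Delta\chi=-\int_{\widetilde V}\nabla u\cdot\nabla(\chi\psi)=o(q).$$
On the other hand, by (e), the bounded functions $q^{-1}\pi_*u$ converge to $L$ in measure. Thus $\int L\,\Delta\chi=0$ for every $\chi$, and $L$ is harmonic on $\D_{1/4}$. This contradicts the choice of the disc.\qed

\section{Proof of Theorem \ref{ThmMain}}\label{SecThm}

We begin with the simply connected case, where we can state a little more.

\begin{theorem}\label{ThmFull}
For a holomorphic family $f$ of degree $d\ge2$ endomorphisms of $\P$ over a simply connected complex manifold $M$, the following are equivalent:
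\begin{itemize}
\item[1)] $L$ is pluriharmonic;
\item[2)] $f$ is $\mu$-stable;
\item[3)] $f$ is weakly stable;
\item[4)] $S_n\sim N_n\sim d^{kn}$;
\item[5)] $f$ is very weakly stable;
\item[6)] for every $c>0$ and infinitely many $n$, the components of $\Per_n$ of degree at most $e^{cn}$ have total degree at least $d^{kn}e^{-cn}$;
\item[7)] $f$ is virtually stable.
\end{itemize}
\end{theorem}

\begin{proof}
The equivalence of 1), 2) and 3) is part of \cite[Theorem 4.1]{BeBu}. Every graph of $\cali L_n^r$ is a component of $\Per_n$, so $3)\Rightarrow4)$ follows from $|\cali R_n(\lambda)|\sim d^{kn}$. The implications $4)\Rightarrow5)\Rightarrow6)$ are immediate. Under 6) we have $N_n\ge d^{kn}e^{-2cn}$ infinitely often for every $c>0$, which is 7). Finally, $7)\Rightarrow1)$ is Proposition \ref{PropMain}.
\end{proof}

Now let $M$ be merely connected. Then $\mu$-stability and weak stability are still equivalent \cite[Theorem 1.2]{BJX}, and they imply very weak stability. Conversely, assume that $f$ is very weakly stable. By Theorem \ref{ThmFull}, the family is weakly stable over the universal cover of $M$. It remains to see that the motion of each point $x\in\cali R_p(\lambda_0)$ is single-valued on $M$.

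By Lemma \ref{LemLD} and the observation which opens Section \ref{SecProp}, there are periodic graphs over $M$ whose orbit measures at $\lambda_0$ tend to $\mu_{\lambda_0}$. Hence there are periodic graphs $\gamma_i$ over $M$ with $\gamma_i(\lambda_0)\to x$. By (F1), a subsequence converges to a holomorphic map $\gamma:M\to\P$ for which the maps $\lambda\mapsto f_\lambda^{jp}(\gamma(\lambda))$, $j\ge0$, are equicontinuous. They all take the value $x$ at $\lambda_0$. For $\lambda$ near $\lambda_0$, the $f_\lambda^p$-orbit of $\gamma(\lambda)$ thus stays in a small neighbourhood of $x$, on which $f_\lambda^p$ is expanding. As in \cite[Lemma 2.5]{BBD}, this forces $\gamma(\lambda)$ to be the continuation of $x$. By analytic continuation, the motion of $x$ over the universal cover is the pull-back of $\gamma$. This proves Theorem \ref{ThmMain}.\qed

\begin{proof}[Proof of Proposition \ref{PropSharp}]
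We may assume that $t>0$. Choose $\epsilon>0$ with $d^ke^{-2k\epsilon}>t$. Let $p$ be large and set $R:=e^{-\epsilon p}$. By Lemma \ref{LemGood}, some ball $B(a,R/20)$ contains more than $t^p$ points of $J_{\lambda_0}$ which are $p$-periodic and $\epsilon$-good. The corresponding branches $g_x$ are contractions which map the closure of $B:=B(a,R/2)$ to disjoint subsets of $B$. For $\lambda$ in a small ball $U$ centered at $\lambda_0$, they persist holomorphically with the same properties. Moreover $B$ still meets $J_\lambda$, because $\mu_\lambda$ depends continuously on $\lambda$.

Each composition of $l$ of these branches has a fixed point in $\cali R_{lp}(\lambda)$, which depends holomorphically on $\lambda\in U$. Distinct compositions give distinct points. Let $\cali L^r_{lp}$ consist of these graphs and of their iterated images, and let $\cali L^r_n$ be empty when $p$ does not divide $n$. Distinct graphs are disjoint, since repelling fixed points are simple. We obtain $\limsup_n|\cali L_n^r|^{1/n}>t$.
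\end{proof}

\end{document}
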